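\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{fullpage}

\newcommand{\tw}{\textsf{\textup{tw}}}
\newcommand{\pw}{\textsf{\textup{pw}}}
\newcommand{\bb}{\textsf{\textup{b}}}
\newcommand{\mm}{\textsf{\textup{m}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf A Short Proof of the Lower Bounds\\ on the Treewidth of Line Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The treewidth of the line graph of a graph $G$ is at least quadratic in the average degree of $G$. Harvey and Wood proved two precise bounds of this kind, one for average degree and one for minimum degree. We deduce both from a single short counting lemma. The argument also gives the optimal constant term in the average degree bound, and so determines the treewidth of the line graph of a power of a long path.
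\end{abstract}

\section{Introduction}
\label{sec:intro}

The treewidth $\tw(G)$ and the pathwidth $\pw(G)$ are two of the standard measures of the complexity of a graph $G$, both in graph minor theory and in the design of algorithms. We consider them for the \emph{line graph} $L(G)$, whose vertices are the edges of $G$, two being adjacent when they share an endpoint. Throughout, $G$ is finite and simple and has at least one vertex.

The treewidth of $L(K_n)$ arose in work of Grohe and Marx~\cite{GM} and of Marx~\cite{Marx}. Harvey and Wood determined it using brambles~\cite{HWcomplete}, and then found lower bounds that hold for all line graphs~\cite{HW}. Our purpose is to give a simpler proof of these bounds.

\paragraph{Lower Bounds.}
The first bound depends on the average degree.

\begin{theorem}
\label{thm:avg}
If $G$ has average degree $d$, then
$$\pw(L(G))\geq\tw(L(G))\geq\tfrac18d^2+\tfrac34d-1.$$
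\end{theorem}

Harvey and Wood~\cite[Theorem~1.1]{HW} proved the slightly weaker inequality $\tw(L(G))>\frac18d^2+\frac34d-2$. For powers of paths this leaves a gap of $1$, which is also present in the extension to hypergraphs by Liu and Lu~\cite{LL}. In Section~\ref{sec:avg} we prove Theorem~\ref{thm:avg} and check that it closes the gap.

The second bound is \cite[Theorem~1.2]{HW}, with the even and odd cases written as one formula. We prove it in Section~\ref{sec:min}.

\begin{theorem}[Harvey and Wood]
\label{thm:min}
If $G$ has minimum degree $\delta$, then
$$\pw(L(G))\geq\tw(L(G))\geq\left\lfloor\tfrac14\delta^2\right\rfloor+\delta-1.$$
\end{theorem}

A related earlier result is due to Kloeckner~\cite{K}, who showed that the cutwidth of $G$ is at least $\frac14\delta^2+\frac12\delta$ by counting the edges that leave an initial segment of a vertex ordering.

The proofs in~\cite{HW} begin by converting a tree decomposition of $L(G)$ into an embedding of $G$ in the leaves of a binary tree. The two branches below a suitable node give two sets of vertices. Each theorem then requires the minimum of a quadratic in the sizes of these sets over a polygon, which is found by calculus in an appendix.

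We keep three ideas from those proofs: assigning a base node to each vertex, choosing a lowest node with many vertices based below it, and, for Theorem~\ref{thm:avg}, passing to a minimal dense subgraph. The simplification comes from estimating the number of edges inside a branch with $a\leq t$ vertices by the \emph{linear} expression $\frac t2(a-1)$ instead of by $\binom a2$. These estimates can be summed over any number of branches, and only the total size of the branches remains. Hence the tree decomposition can be used as it is, and neither minimisation problem arises. The resulting inequality, Lemma~\ref{lem:key}, gives each theorem by one substitution. The better constant in Theorem~\ref{thm:avg} comes from taking the threshold $t$ to be an integer.

Finally, Section~\ref{sec:bip} gives a proof in a few lines of the bound for complete bipartite graphs \cite[Theorem~1.4]{HW}, which was originally obtained from an optimisation problem in nine variables.

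\begin{theorem}[Harvey and Wood]
\label{thm:bip}
If $p$ and $q$ are positive integers, then $\tw(L(K_{p,q}))\geq\frac12pq-1$.
\end{theorem}

\section{Treewidth and the Edges Meeting a Small Set}
\label{sec:key}

A \emph{tree decomposition} of $L(G)$ consists of a tree $T$ and a \emph{bag} $X_u\subseteq E(G)$ for each node $u$ of $T$, subject to two conditions:
\begin{itemize}
\item for each edge of $G$, the nodes whose bags contain it induce a non-empty subtree of $T$;
\item any two edges of $G$ with a common endpoint lie together in some bag.
\end{itemize}
Its \emph{width} is $\max_u|X_u|-1$. The least possible width is $\tw(L(G))$, and the least possible width when $T$ is a path is $\pw(L(G))$. Thus $\pw(L(G))\geq\tw(L(G))$, and deleting vertices of $G$ does not increase $\tw(L(G))$. If $G$ has no edges then $\tw(L(G))=-1$, and otherwise $\tw(L(G))\geq0$.

The only outside fact that we need is the Helly property: pairwise intersecting subtrees of a finite tree have a common node. It implies that for each $v\in V(G)$ some bag contains every edge at $v$. Following~\cite{HW}, choose a node $\bb(v)$ with such a bag and call it the \emph{base node} of $v$. Different vertices may have the same base node. The subtree of an edge $vw$ contains both $\bb(v)$ and $\bb(w)$, so for every node $u$,
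\begin{equation}
\label{eq:sep}
\text{if $vw\in E(G)\setminus X_u$, then $\bb(v)$ and $\bb(w)$ lie in the same component of $T-u$.}
\end{equation}

For $S\subseteq V(G)$, let $\mm(S)$ be the number of edges with at least one endpoint in $S$.

\begin{lemma}
\label{lem:key}
For every integer $t$ with $1\leq t<|V(G)|$, there is a set $S\subseteq V(G)$ such that $t+1\leq|S|\leq2t$ and
$$\tw(L(G))+1\geq\mm(S)-\tfrac t2(|S|-2).$$
\end{lemma}

\begin{proof}
Take a tree decomposition of $L(G)$ of minimum width, and root its tree anywhere. For a node $x$, let $Z_x$ be the set of vertices whose base node is $x$ or a descendant of $x$. At the root this set is $V(G)$, so we may choose a node $u$ with $|Z_u|>t$ as far from the root as possible.

Partition $Z_u$ into \emph{pieces}: the non-empty sets $Z_x$ where $x$ is a child of $u$, and the singletons $\{v\}$ where $\bb(v)=u$. Each piece has at most $t$ vertices. By \eqref{eq:sep}, every edge that leaves a piece belongs to $X_u$.

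Select pieces $A_1,\dots,A_r$ one at a time, stopping as soon as their union $S$ has more than $t$ vertices. Then $t+1\leq|S|\leq2t$ and $r\geq2$. An edge with an endpoint in $S$ either belongs to $X_u$ or has both endpoints in the same $A_i$. Therefore
$$\mm(S)-|X_u|\leq\sum_{i=1}^r\binom{|A_i|}{2}\leq\frac t2\sum_{i=1}^r(|A_i|-1)\leq\frac t2(|S|-2).$$
The lemma follows since $|X_u|\leq\tw(L(G))+1$.
\end{proof}

\section{Lower Bound in Terms of Average Degree}
\label{sec:avg}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
The bound is $-1$ when $d=0$ and is negative when $0<d<1$, so assume that $d\geq1$. Let $H$ be a smallest non-empty induced subgraph of $G$ with $|E(H)|\geq\frac d2|V(H)|$. In $H$, every non-empty set $S$ of vertices satisfies $\mm(S)\geq\frac d2|S|$. Indeed, this holds for $S=V(H)$, and if it failed for a proper subset $S$ then $H-S$ would contradict the choice of $H$.

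Let $t:=\lceil\frac d2\rceil=\frac d2+\theta$, where $0\leq\theta<1$. Then $1\leq t\leq d<|V(H)|$. Lemma~\ref{lem:key}, applied to $H$, gives a set $S$ with $|S|\geq t+1$ such that
\begin{align*}
\tw(L(G))+1\geq\tw(L(H))+1&\geq\tfrac12(d-t)|S|+t\\
&\geq\tfrac12(d-t)(t+1)+t
=\tfrac18d^2+\tfrac34d+\tfrac12\theta(1-\theta).
\end{align*}
The last term is non-negative.
\end{proof}

To see that the constant term is optimal, we use the example from~\cite{HW}. The graph $P_n^k$ has vertices $1,\dots,n$ and an edge $ij$ whenever $1\leq j-i\leq k$. The bags $X_x:=\{ij\in E(P_n^k):i\leq x\leq j\}$, for $x=1,\dots,n$, form a decomposition of $L(P_n^k)$ along a path. Each bag has at most $\ell+1$ edges with $j-i=\ell$, and hence at most $\frac12k(k+3)$ edges in all. For fixed $k$ and $n\to\infty$, the average degree tends to $2k$, so the bound in Theorem~\ref{thm:avg} tends to the integer $\frac12k(k+3)-1$. Consequently, for all sufficiently large $n$,
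$$\tw(L(P_n^k))=\pw(L(P_n^k))=\tfrac12k(k+3)-1.$$

\section{Lower Bound in Terms of Minimum Degree}
\label{sec:min}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The bound is $-1$ when $\delta=0$ and is $0$ when $\delta=1$, so assume that $\delta\geq2$. Take $S$ from Lemma~\ref{lem:key} with $t:=\lfloor\frac\delta2\rfloor$, and let $s:=|S|$. Summing the degrees over $S$ counts at most $\binom s2$ edges twice, so $\mm(S)\geq\delta s-\binom s2$. Hence
$$\tw(L(G))+1\geq\delta s-\tbinom s2-\tfrac t2(s-2)
=t(\delta-t)+\delta+\tfrac12(s-t-1)(2\delta-2t-s).$$
The last term is non-negative because $t+1\leq s\leq2t\leq2\delta-2t$. Since $t(\delta-t)=\lfloor\frac14\delta^2\rfloor$, the theorem follows.
\end{proof}

Equality holds for complete graphs~\cite{HWcomplete} and for powers of cycles~\cite{HW}.

\section{Treewidth of $L(K_{p,q})$}
\label{sec:bip}

Here we choose the node $u$ by counting the vertices of one colour class only. This is the usual way to find a weighted separator in a tree decomposition; Joret, Lochet and Seweryn~\cite{JLS} apply it to base nodes in order to obtain edge separators.

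\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $P$ and $Q$ be the colour classes, of sizes $p$ and $q$. Root the tree $T$ of any tree decomposition of $L(K_{p,q})$, and define $Z_x$ as in the proof of Lemma~\ref{lem:key}. Choose a node $u$ with $|Z_u\cap P|>\frac p2$ as far from the root as possible. Then each component of $T-u$ contains the base nodes of at most $\frac p2$ vertices of $P$. By \eqref{eq:sep}, for each $v\in Q$, at most $\frac p2$ of the $p$ edges at $v$ lie outside $X_u$. Summing over $Q$ gives $|X_u|\geq\frac12pq$.
\end{proof}

\end{document}
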